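\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Rps}{R^{\mathrm{ps}}}
\DeclareMathOperator{\wt}{wt}
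\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Irreducibility of Hodge--Tate deformation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$ and let $\bar\rho$ be an $n$-dimensional mod $p$ representation of $G_K$ with unobstructed semisimplification. We study the space of lifts of $\bar\rho$ with prescribed Hodge--Tate--Sen weights. Each of its irreducible components contains a potentially trianguline point. For triangular $\bar\rho$ the space is irreducible if the weights are left free at one embedding of $K$. If $K=\Qp$, $p\geq5$, $n\geq 3$ and $\bar\rho^{\mathrm{ss}}$ is a non-scalar sum of characters, then the components are classified by the determinant.
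\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Much of the Galois side of the $p$-adic local Langlands programme concerns subspaces of a deformation space which are defined by $p$-adic Hodge theory. The irreducible components of these subspaces are of particular interest, because patching arguments see one component at a time. The components of the whole deformation space are classified by the determinant, by a theorem of B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP}. At the other extreme, Kisin's de Rham deformation spaces \cite{Kis} have many components already in dimension $2$ (see for instance \cite{An}). In between lies the trianguline variety of Breuil, Hellmann and Schraen \cite{BHS}. Its points are studied by Fruttidoro \cite{Fru}, Qian \cite{Qia} and Conti--Moakher--Quast \cite{CMQ}.

In \cite{Fru} a non-regular trianguline representation is deformed to regular ones, and the weights are allowed to move. In this paper we start from an \emph{arbitrary} representation and ask what it can be deformed to when the weights are \emph{not} allowed to move. The relevant spaces are the fibres of Sen's weight map \cite{Sen88}. They contain the de Rham deformation spaces and the weight fibres of the trianguline variety, and for distinct integral weights they are the Hodge--Tate deformation spaces. By Dospinescu--Pa\v{s}k\=unas--Schraen \cite{DPS1}, they are also the Galois counterpart of fixing an infinitesimal character. They are cut out by unbounded analytic functions, so the commutative algebra of \cite{BIP} does not apply to them. Even for $n=1$ they are fibres of the logarithm, and have infinitely many components. Local results on the stack of $(\varphi,\Gamma)$-modules, such as \cite{Mik}, do not address this global question either.

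We now state the results. Let $K/\Qp$ be finite of degree $d$. Let $L/\Qp$ be a sufficiently large finite extension, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $k_L$, and put $\Sigma=\Hom(K,L)$. Fix a continuous $\bar\rho:G_K\to GL_n(k_L)$ such that
\begin{equation}\tag{H}\label{H}
\Hom_{G_K}(\bar\rho^{\mathrm{ss}},\bar\rho^{\mathrm{ss}}(1))=0 .
\end{equation}
This forces $p>2$. Let $\X$ be the rigid generic fibre of the framed deformation space of $\bar\rho$, base changed to $\Cp$. For $S\subseteq\Sigma$ and a tuple $P=(P_\sigma)_{\sigma\in S}$ of monic polynomials of degree $n$ over $\Qpbar$, we define the closed subspace
\[
\X_P\coloneqq\{\rho\in\X\colon \text{the $\sigma$-Sen polynomial of $\rho$ is $P_\sigma$ for all $\sigma\in S$}\}.
\]
If $S=\Sigma$, the restriction of $\det\rho$ to inertia is locally constant on $\X_P$. We expect that there is no other discrete invariant.

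\begin{conj}
If $S\neq\Sigma$, then $\X_P$ is irreducible. If $S=\Sigma$, then two points of $\X_P$ whose determinants agree on inertia lie on a common irreducible component.
\end{conj}

Our first result says that every lift of $\bar\rho$ can be deformed, with constant weights, to one which is built from characters.

\begin{thmx}\label{A}
The space $\X_P$ is a non-empty reduced complete intersection of codimension $n|S|$ in $\X$. Each of its irreducible components contains a successive extension of representations induced from characters of unramified extensions of $K$. If $S\neq\Sigma$, there are at most $(n!)^{|S|}$ components.
\end{thmx}

We call $\bar\rho$ \emph{triangular} if it is a successive extension of characters. In this case the proof shows that each component of $\X_P$ contains trianguline points with regular parameters. For such $\bar\rho$ we prove the following cases of the Conjecture.

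\begin{thmx}\label{B}
If $\bar\rho$ is triangular and $S\neq\Sigma$, then $\X_P$ is irreducible.
\end{thmx}

\begin{thmx}\label{C}
Let $K=\Qp$, $S=\Sigma$, $p\geq5$ and $n\geq3$. Assume that $\bar\rho$ is triangular and that $\bar\rho^{\mathrm{ss}}$ is not scalar. Then $\rho\mapsto\det\rho|_{\Z_p^\times}$ induces a bijection between the irreducible components of $\X_P$ and the characters of $\Z_p^\times$ which lift $\det\bar\rho|_{\Z_p^\times}$ and whose weight is the sum of the roots of $P$.
\end{thmx}

In the situation of Theorem \ref{C}, the Hodge--Tate deformation space with given regular weights and given determinant on inertia is therefore irreducible. In particular \emph{all} crystalline lifts of $\bar\rho$ with these weights lie in one irreducible family of Hodge--Tate representations, however large the weights are.

The proof has three steps. The first is an estimate. Near the boundary of $\X$ the $i$-th coefficient of the Sen polynomial grows like $\log^i$, but on balls of a fixed radius it varies by at most $\log^{i-1}$. This follows from a semilinear form of the classical Gauss congruence for traces of powers of a matrix. We apply it after a Tate--Sen descent with sharp constants, which is a characteristic $0$ analogue of the overconvergence results of \cite{CC,Bel}. The estimate makes $\X_P$ locally finite over a ball transverse to the triangular locus, and Theorem \ref{A} follows. The components are then indexed by classes of tuples of characters.

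The second step takes place in dimension $2$, at triangular points where the two weights are equal and the two characters have highly ramified ratio. At such points the derivative of the Sen polynomial is as large as the first step allows. This is a crude form of the explicit reciprocity law, and the proof uses the trick behind Coleman's map \cite{Col79}. An implicit function argument then joins all nearby triangular points. Together with the connectedness of the character variety of Schneider and Teitelbaum \cite{ST}, this proves Theorem \ref{B}.

When $S=\Sigma$, one has to reach the highly ramified points without leaving the fibre. The third step shows, using the $p$-adic Langlands correspondence for $GL_2(\Qp)$ and the dimension bound of \cite{DPS2}, that no component in dimension $2$ is algebraic. Hence one $2\times2$ block can always be pushed to high ramification. This makes the second step available in the neighbouring block, and it is the reason for the hypothesis $n\geq3$.

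We do not prove the whole Conjecture. For $S=\Sigma$ the argument does not cover $K\neq\Qp$ or $n=2$, and for non-triangular $\bar\rho$ it gives only Theorem \ref{A}. Nor does it determine the irreducible components of the trianguline variety itself.

\medskip
\textbf{Structure of the paper:}
Section \ref{s1} contains the Sen theory that we need. In section \ref{s2} we introduce the triangular locus of $\X$, and section \ref{s3} explains how it is used to compare components. Theorem \ref{A} is proved in section \ref{s4}. Section \ref{s5} contains two lemmas for the study of dimension $2$, which is carried out in section \ref{s6} and gives Theorem \ref{B}. Theorem \ref{C} is proved in section \ref{s7}.

\section{Preliminaries on Sen theory}\label{s1}

Throughout, $p$ is odd and $|p|=p^{-1}$. We write $\Cp$ for the coefficient field, and $\bC$ for the completion of $\overline K$ with its Galois action. Rigid spaces are over $\Cp$, and irreducible components are those of \cite{Con}. A point is \emph{algebraic} if it is defined over $\Qpbar$. We write $\D(r)$ for a closed polydisc of radius $r\in p^{\mathbb Q}$ around $0$. Characters of $G_K$ are viewed as characters of $K^\times$, and the cyclotomic character $\chi$ has weight $1$. The letter $c$ denotes positive constants which may change from line to line.

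\subsection{The cyclotomic tower}\label{tower}
Let $F$ be a finite extension of $\Qp(\mu_p)$ such that $F_\infty=F(\mu_{p^\infty})$ is totally ramified over $F$. Any $p$-adic field becomes of this form after adjoining finitely many $p$-power roots of unity. Let $F_m$ be the layer of degree $p^m$, let $\gamma$ generate $\mathrm{Gal}(F_\infty/F)$, and let $R_m:\widehat F_\infty\to F_m$ be the normalized trace.

\begin{lem}\label{tate}
There is a constant $c$ such that:
\begin{enumerate}
\item[(i)] $\Tr_{F_m/F}$ has norm at most $p^{c-m}$ and $R_m$ has norm at most $p^{c/p^m}$;
\item[(ii)] for $k<m$, the norm of $\gamma^{p^k}-1$ on $F_m$ is at most $p^{-(p^{k+1}/(p-1)-c)/p^m}$;
\item[(iii)] for large $m$, $\gamma-1$ is bijective on $\ker R_m$, with inverse of norm at most $p^{c/p^m}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[\S3.1]{Tat}, the lower ramification break of $\gamma^{p^k}$ is $e_Fp^{k+1}/(p-1)+O(1)$, and the different of $F_{m+1}/F_m$ has valuation $1+O(p^{-m})$. This gives (i) and (ii).

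For (iii), let $\zeta$ be a $p$-power root of unity generating $F_{m+1}$ over $F_m$. Then $X_m\coloneqq F_{m+1}\cap\ker R_m$ equals $\bigoplus_{0<i<p}\zeta^iF_m$, and the projections $y\mapsto\zeta^iR_m(\zeta^{-i}y)$ have norm at most $p^{c/p^m}$. Put $g=\gamma^{p^k}$. For $y\in F_m$ we have
\[
(g-1)(\zeta^iy)=\zeta^i\big((\xi-1)y+\xi(g-1)y\big),
\]
where $\xi=g(\zeta^i)/\zeta^i$ has order $p^{m+1-k}$. Fix $k$ large. By (ii), the norm of $g-1$ on $F_m$ is smaller than $|\xi-1|$ for all $m>k$. So $g-1$, and hence its factor $\gamma-1$, is invertible on $X_m$ with inverse of norm at most $p^{c/p^m}$. Finally $\ker R_m$ is the completed sum of the $X_j$ for $j\geq m$, with projections $R_{j+1}-R_j$.
\end{proof}

These bounds persist after completed tensor product over $F$ with a Banach $F$-algebra. We fix a power $a$ of $p$ with $a\geq20c$, for $c$ as in the Lemma, and we put
\[
r_m\coloneqq p^{-a/p^m}.
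\]

\begin{lem}\label{descent}
Let $m$ be large, let $A$ be an affinoid $F$-algebra with a Banach algebra norm, and let $\rho:G_F\to GL_n(A)$ be continuous with $\|\rho(g)-1\|\leq r_m$ for all $g$. Then there is $M\in GL_n(A\widehat\otimes_F\bC)$ such that the cocycle $M^{-1}\rho(g)g(M)$ is trivial on $G_{F_\infty}$, and its value $U$ at $\gamma$ satisfies
\[
U\in GL_n(A\otimes_FF_m),\qquad\|U-1\|\leq r_m^{1/4}.
\]
\end{lem}

\begin{proof}
Put $\eta=r_m^{1/2}$ and $\delta=p^{c/p^m}$, so that $\eta\leq\delta^{-10}$. The first Tate--Sen axiom holds for $\bC$ with an arbitrarily small constant. By \cite[\S3.2, \S4.1]{BC} we can therefore trivialize the cocycle on $G_{F_\infty}$ and obtain $U\in GL_n(A\widehat\otimes\widehat F_\infty)$ with $\|U-1\|\leq\eta$.

Write $U=1+U_1+U_2$ with $U_1=R_m(U-1)$, so that $\|U_1\|,\|U_2\|\leq\delta\eta$. Let $Y=(1-\gamma)^{-1}U_2$. Then $(1+Y)^{-1}U\gamma(1+Y)$ differs from $1+U_1$ by a matrix of norm at most $\delta^3\eta\|U_2\|$. This change of basis preserves the bound on $U_1$ and multiplies $\|U_2\|$ by at most $\delta^4\eta<1$. Iterating, we reach $U_2=0$ and $\|U-1\|\leq\delta\eta\leq r_m^{1/4}$.
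\end{proof}

\subsection{The Sen operator}\label{sen}
In the notation of Lemma \ref{descent}, put
\[
\Nm(U)\coloneqq U\gamma(U)\cdots\gamma^{p^m-1}(U),\qquad
\Theta\coloneqq\frac{\log\Nm(U)}{p^m\log\chi(\gamma)} .
\]
This is the matrix of the Sen operator \cite{Sen80,Sen88}. Suppose that $\rho$ is the restriction of a representation of $G_K$ over an $L$-algebra, and that $F\to L$ extends $\sigma\in\Sigma$. Then the characteristic polynomial of $\Theta$ is the $\sigma$-Sen polynomial, which we write as
\[
X^n-\theta_{\sigma,1}X^{n-1}+\dots+(-1)^n\theta_{\sigma,n}.
\]

We recall some standard facts from \cite{Sen80,Tat}. Let $V$ be a representation of $G_K$ over a finite extension $E$ of $L$. After extension of scalars from $K$ to $F_m$, for large $m$, the group $H^1(K,V\otimes_{\Qp}\bC)$ is functorially the cokernel of the Sen operator. If a first order deformation of $V$ has class $Y\in H^1(K,\ad V)$ and Sen operator $\Theta+\varepsilon\Theta'$, then the image of $Y$ in $\coker(\ad\Theta)$ is the class of $\Theta'$.

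If $\psi$ is a character of finite order, the image of $x\in H^1(K,E(\psi))$ in $H^1(K,E(\psi)\otimes_{\Qp}\bC)$ is $s(x)\cup\log\chi$ for a unique
\[
s(x)=(s_\sigma(x))_{\sigma\in\Sigma}\in(E(\psi)\otimes_{\Qp}\bC)^{G_K}.
\]
For $y\in H^1(K,E(\psi^{-1}))$, the product $s_\sigma(x)s_\sigma(y)$ is an element of $E$.

\section{Deformations with prescribed weights}\label{s2}

\subsection{Definitions and basic properties}\label{coords}
After enlarging $L$ and conjugating, $\bar\rho$ is block upper triangular with irreducible diagonal blocks $\bar\rho_i=\Ind_{K_i}^K\bar\chi_i$, where $K_i/K$ is unramified. By \eqref{H} and Tate duality, $H^2(K,\Hom(\bar\rho_i,\bar\rho_j))=0$ for all $i,j$. Moreover $\mu_p\not\subset K_i$, since otherwise $\bar\rho_i\cong\bar\rho_i(1)$. In particular the framed deformation ring $R$ is a power series ring over $\OO$.

Let $\W$ be the space of characters of $\prod_i(1+\m_{K_i})\cong\Z_p^{nd}$. It is an open polydisc, with coordinates $w_j=\kappa(u_j)-1$ for a basis $(u_j)$ of this group. The $nd$ weights of $\kappa\in\W$ are linearly independent linear forms in the $\log(1+w_j)$. They vanish exactly on the torsion points of $\W$.

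Let $R_\B$ be the quotient of $R$ which classifies the block upper triangular lifts whose diagonal blocks are $\Ind\chi_i$ (in the standard basis) for some lifts $\chi_i$ of $\bar\chi_i$. By the vanishing of $H^2$, it is formally smooth over the deformation ring of $(\bar\chi_i)_i$. So we can choose coordinates
\[
R=\OO[[w,x',x'']],\qquad R_\B=R/(x''),
\]
in which $w$ records, on $x''=0$, the restrictions of the $\chi_i$ to $1+\m_{K_i}$. We include the unramified parameters of the $\chi_i$ among the $x'$, and we put $x=(x',x'')$.

\subsection{The triangular locus}

\begin{dfn}
For $\kappa\in\W$ we let $\B_\kappa\subset\X$ be the open polydisc on which $x''=0$ and $w=w(\kappa)$.
\end{dfn}

The Sen weights are constant on $\B_\kappa$, and equal to the weights of $\kappa$. The following Lemma is a simple instance of the local models of \cite{BHS19}.

\begin{lem}\label{normal}
Let $\kappa$ be algebraic with $\B_\kappa\subset\X_P$. Then $\B_\kappa$ contains a normal point of $\X_P$. In particular it lies in a unique irreducible component $Z(\kappa)$ of $\X_P$.
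\end{lem}

\begin{proof}
Let $y\in\B_\kappa$ be algebraic, with representation $V$, and let $D$ be the $(\varphi,\Gamma)$-module of $\ad V$ over the Robba ring. We first choose $y$ such that $H^2(tD)=0$. This can be checked over an unramified extension $K'$ over which $V$ is triangular. By \cite[Proposition 6.2.8]{KPX}, it holds if no ratio of two diagonal characters is of the form $|\Nm_{K'/\Qp}|\prod_\tau\tau^{k_\tau}$ with integers $k_\tau\geq0$. Two characters from the same block have a ratio which is trivial on $\Qp^\times$, so it is not of this form. For different blocks it suffices to take general unramified parameters.

Now $H^1(K,\ad V)=H^1(D)$ surjects onto $H^1(D/tD)=H^1(K,\ad V\otimes\bC)$ (see \cite{Liu,Nak}). Near $y$, after choosing embeddings $F_m\to\Cp$ above the $\sigma\in S$, the Sen operator is an analytic map $\Theta$ with values in $\mathfrak{gl}_n^S$. By \S\ref{sen}, its differential at $y$ surjects onto $\coker(\ad\Theta(y))$. Hence $(g,z)\mapsto g\Theta(z)g^{-1}$ is smooth at $(1,y)\in GL_n^S\times\X$. Locally $GL_n^S\times\X_P$ is the preimage under this map of the scheme of tuples of matrices with characteristic polynomials $P$. This scheme is normal by \cite{Kos}.
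\end{proof}

\begin{lem}\label{st}
Let $S\neq\Sigma$. Fix a tuple $\lambda$ of values for the $n|S|$ weights which lie above $S$. Then the locus $\W_\lambda\subset\W$ where these values are taken is irreducible, and it is stable under the torsion points of $\W$.
\end{lem}

\begin{proof}
The logarithm is \'etale and surjective, so $\W_\lambda$ is smooth and is a coset of $\W_0$. We show that $\W_0$ is connected, and we may treat each field $K_i$ separately. For an embedding $\tau$ of $K_i$, let $\W^\tau$ be the group of characters whose weights vanish away from $\tau$. The logarithm embeds $1+\m_{K_i}$ in $p^{-e}\OO_{K_i}$ for some $e$. So $\W^\tau$ is the image of the variety of locally $\tau$-analytic characters of $p^{-e}\OO_{K_i}$, which is an open disc over $\Cp$ by \cite[Theorem 3.6]{ST}. The group $\W^\tau$ contains all torsion points, and its $\tau$-weight takes all values. Therefore $\W_0$ is the image of the product of the $\W^\tau$ for $\tau$ not above $S$.
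\end{proof}

\section{Strategy}\label{s3}

Let $\W(P)$ be the set of algebraic $\kappa\in\W$ with $\B_\kappa\subset\X_P$. We write
\[
\kappa\sim\kappa'\iff Z(\kappa)=Z(\kappa').
\]
In section \ref{s4} we show that every irreducible component of $\X_P$ is some $Z(\kappa)$. It then remains to compute this equivalence relation. We produce equivalences from dimension $2$, as follows.

Let $\W_1$ be the space of characters of $1+\m_K$. Since $p$ is odd, squaring is an automorphism of $\W_1$. Let
\[
\bar r=\begin{pmatrix}\bar\chi_1&*\\0&\bar\chi_2\end{pmatrix}
\]
satisfy \eqref{H}, and let $\tilde\chi_i$ be the Teichm\"uller lift of $\bar\chi_i$. Let $\Y$ be the space of framed lifts of $\bar r$ with determinant $\tilde\chi_1\tilde\chi_2$. As in \S\ref{coords}, it is an open polydisc with coordinates $(w,x',x'')$, where now $w$ consists of $d$ coordinates on $\W_1$. For $\mu\in\W_1$, the polydisc $\B^0_\mu=\{w=w(\mu),\,x''=0\}$ consists of the upper triangular lifts with diagonal $(\mu,\mu^{-1})$ on $1+\m_K$. For $b\in\Qpbar^\Sigma$, let $\Y_b\subset\Y$ be the locus where the $\sigma$-Sen polynomial is $X^2-b_\sigma$ for all $\sigma$. It is cut out by $d$ equations.

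\begin{dfn}
Two algebraic points $\mu,\mu'\in\W_1$ are \emph{linked} (for $\bar r$) if $\B^0_\mu$ and $\B^0_{\mu'}$ lie in a common irreducible component of some $\Y_b$.
\end{dfn}

\begin{prop}\label{levi}
Let $\bar\rho$ be triangular, so that $\W=\W_1^n$, and let $\bar r$ be its diagonal block in positions $i,i+1$. Let $\kappa,\kappa'\in\W(P)$ agree outside these positions, and assume that
\[
(\kappa_i,\kappa_{i+1})=(\nu\mu,\nu\mu^{-1}),\qquad(\kappa_i',\kappa_{i+1}')=(\nu\mu',\nu\mu'^{-1}),
\]
where $\mu$ and $\mu'$ are linked for $\bar r$. Then $\kappa\sim\kappa'$.
\end{prop}

\begin{proof}
Let $Z\subset\Y_b$ be a component containing $\B^0_\mu$ and $\B^0_{\mu'}$. Consider the block diagonal representations of the following kind. The block $(i,i+1)$ is a point of $Z$, twisted by a residually trivial character extending $\nu$. The entry in any other position $j$ is a lift of $\bar\chi_j$ extending $\kappa_j$. These are parametrized by the product of $Z$ and a polydisc. By the vanishing of $H^2$, the space of block upper triangular lifts of $\bar\rho$ is the product of the space of their diagonals and a polydisc. We obtain a map from an irreducible space to $\X_P$ whose image contains $\B_\kappa$ and $\B_{\kappa'}$.
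\end{proof}

\section{Deforming to the triangular locus}\label{s4}

\subsection{Variation of the Sen polynomial}

\begin{lem}\label{necklace}
Let $A$ be a commutative Banach $F$-algebra. Let $U,U'$ be square matrices over $A\otimes_FF_m$ of norm at most $1$, with $\|U-U'\|\leq\epsilon\leq1$. Then
\[
\|\tr\Nm(U)-\tr\Nm(U')\|\leq\max_{0\leq j\leq m}\ \min(1,p^{c-j})\,\epsilon^{p^{m-j}},
\]
where $c$ depends only on $F$.
\end{lem}

\begin{proof}
For $I\subset\Z/p^m\Z$ put $Y_k=U-U'$ if $k\in I$ and $Y_k=U'$ otherwise, and let
\[
t_I=\tr\big(Y_0\,\gamma(Y_1)\cdots\gamma^{p^m-1}(Y_{p^m-1})\big).
\]
The difference to be estimated is $\sum_{I\neq\emptyset}t_I$. The trace is cyclic and $\gamma^{p^m}$ is trivial on $F_m$, so $\gamma(t_I)=t_{I+1}$. Suppose that $I\neq\emptyset$ has stabilizer $p^j\Z/p^m\Z$ under translation. Then $|I|\geq p^{m-j}$, so $\|t_I\|\leq\epsilon^{p^{m-j}}$. Moreover $t_I\in A\otimes_FF_j$, and the sum over the orbit of $I$ is $\Tr_{F_j/F}(t_I)$. We conclude by Lemma \ref{tate}(i).
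\end{proof}

Let $\rho$ be a continuous representation of $G_K$ over $\OO[[z_1,\dots,z_N]]$. Choose $F$ as in \S\ref{tower}, containing $K$ and trivializing the residual representation. This determines the radii $r_m$. We assume that $L$ contains all embeddings of $F$.

\begin{prop}\label{growth}
For every $\epsilon<1$ there is $c_\epsilon$ such that, for all large $m$ and all $z,z'\in\D(r_m)$ with $|z-z'|\leq\epsilon$,
\[
|\theta_{\sigma,i}(z)-\theta_{\sigma,i}(z')|\leq c_\epsilon\,p^{(i-1)m}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{descent} to the algebra of the polydisc of radius $r_m$ over $L$, with its Gauss norm. We obtain a matrix $U(z)$ which is analytic in $z$ and satisfies $\|U(z)-1\|\leq r_m^{1/4}$. For large $m$ we also have $\|U(z)-U(z')\|\leq\epsilon/r_m\leq\epsilon^{1/2}$. Let $Q_z$ be the characteristic polynomial of $\Nm(U(z))$. Its coefficients are $\pm\tr\Nm(\wedge^iU(z))$. They are $\gamma$-invariant, so they lie in $\Cp$. We apply Lemma \ref{necklace} with $A=\Cp$ to the exterior powers of the pairs $(U(z),1)$ and $(U(z),U(z'))$. This gives
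\[
\|Q_z-(X-1)^n\|\leq r,\qquad\|Q_z-Q_{z'}\|\leq c_\epsilon\,p^{-m},
\]
with $r<1$ independent of $m$.

The $i$-th elementary symmetric function of the logarithms of the roots of a monic polynomial $Q$ is an analytic function $\Phi_i(Q)$ on the polydisc $\|Q-(X-1)^n\|\leq r$. So it is Lipschitz there. Since $\theta_{\sigma,i}(z)=(p^m\log\chi(\gamma))^{-i}\Phi_i(Q_z)$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{prop}\label{finite}
Let $\mathfrak Z$ be either $\X_P$ with $S=\Sigma$, or $\Y_b$. Let $\epsilon<1$ be in $p^{\mathbb Q}$. For large $m$, the affinoid
\[
\mathfrak Z_{m,\epsilon}\coloneqq\mathfrak Z\cap\{|w|\leq r_m,\ |x|\leq\epsilon\}
\]
is finite over the polydisc $\{|x|\leq\epsilon\}$.
\end{prop}

\begin{proof}
Let $(w,x)\in\mathfrak Z_{m,\epsilon}$. The $\theta_{\sigma,i}$ are constant on $\mathfrak Z$, so Proposition \ref{growth} gives $|\theta_{\sigma,i}(w,0)|\leq c\,p^{(i-1)m}$. Hence the Sen weights at $(w,0)$ have absolute value at most $c\,p^{(1-1/n)m}$, where $n=2$ in the case of $\Y_b$. The same bound holds for the $\log(1+w_j)$, which are fixed linear combinations of these weights.

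The logarithm has no zero of absolute value $r_m$, because $a$ is a power of $p$ and $p$ is odd. So $|w_j|=r_m$ would imply $|\log(1+w_j)|\geq p^mr_m^{p^m}=p^{m-a}$, which is impossible for large $m$. Thus each $w_j$ has supremum norm less than $r_m$ on $\mathfrak Z_{m,\epsilon}$. The reduction of $\mathfrak Z_{m,\epsilon}$ is then finite over the reduction of $\{|x|\leq\epsilon\}$, and we conclude by \cite[6.3.5, Theorem 1]{BGR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The set $\W(P)$ is non-empty, because the logarithm is surjective.

Assume first that $S=\Sigma$. The number of equations of $\X_P$ is $nd$, which is the number of variables $w$. So Proposition \ref{finite} shows that $\X_P$ has pure codimension $nd$. Let $Z$ be an irreducible component, and choose $\epsilon$ and a large $m$ such that $Z$ meets $\mathfrak Z_{m,\epsilon}$. By finiteness and equality of dimensions, $Z\cap\mathfrak Z_{m,\epsilon}$ surjects onto $\{|x|\leq\epsilon\}$. Its part above $x''=0$ lies in finitely many $\B_\kappa$, with $\kappa\in\W(P)$, and it surjects onto $\{|x'|\leq\epsilon\}$. Hence $Z$ contains an open subset of some $\B_\kappa$, and $Z=Z(\kappa)$.

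Now let $S$ be arbitrary. The map $(\theta_{\sigma,i}):\X\to\mathbb A^{nd}$ has fibres of codimension $nd$, so it is flat, and $\X_P$ is a complete intersection of codimension $n|S|$. Let $Z$ be a component, and let $y\in Z$ be an algebraic point on no other component. A component through $y$ of the full fibre of this map is contained in $Z$. So again $Z=Z(\kappa)$ for some $\kappa\in\W(P)$. By Lemma \ref{normal} the space $\X_P$ is generically reduced. It is Cohen--Macaulay, hence reduced.

Finally let $S\neq\Sigma$. There are at most $(n!)^{|S|}$ orderings $\lambda$ of the roots of the $P_\sigma$. By Lemma \ref{st}, the union of the $\B_\kappa$ for $\kappa\in\W_\lambda$ is irreducible. Therefore
\begin{equation}\label{samelambda}
\kappa\sim\kappa'\quad\text{for all algebraic }\kappa,\kappa'\in\W_\lambda,
\end{equation}
and this gives the bound on the number of components.
\end{proof}

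\section{Some preparation}\label{s5}

\subsection{Extensions with large Sen operator}
By a \emph{cyclotomic character of level $k$} we mean the restriction to $G_K$ of a primitive character of $\mathrm{Gal}(\Qp(\mu_{p^k})/\Qp)$ of $p$-power order.

\begin{lem}\label{large}
Let $\psi_0:G_K\to L^\times$ have finite order and let $\sigma\in\Sigma$. There is $c>0$ with the following property. Let $k$ be large, let $\psi=\psi_0\phi$ with $\phi$ cyclotomic of level $k$, and let $E=L(\mu_{p^k})$. Then there are
\[
x_\sigma\in H^1(K,\OO_E(\psi)),\qquad y_\sigma\in H^1(K,\OO_E(\psi^{-1}))
\]
such that $|s_\sigma(x_\sigma)s_\sigma(y_\sigma)|\geq c\,p^k$, and $s_\tau(x_\sigma)=s_\tau(y_\sigma)=0$ for $\tau\neq\sigma$.
\end{lem}

\begin{proof}
Choose $F$ as in \S\ref{tower}, abelian over $K$ and trivializing $\psi_0$. Put $F'=F(\mu_{p^k})$ and $F''=F(\mu_{p^{k-1}})$. Fix a non-zero element $\beta$ of the $\sigma$-component of $(L(\psi_0)\otimes_{\Qp}F)^{G_K}$. Let $\zeta$ have order $p^k$, and consider the Gauss sum $\mathfrak g(\phi)=\sum_g\phi(g)\otimes g(\zeta)$, where $g$ runs through $\mathrm{Gal}(\Qp(\zeta)/\Qp)$. Then
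\[
\alpha\coloneqq p^{-k}\beta\,\mathfrak g(\phi)\in(E(\psi)\otimes_{\Qp}F')^{G_K},\qquad\Tr_{F'/F''}(\alpha)=0 .
\]
Define $\ell:F'^\times\to E$ by $\ell(u)=\Tr_{F'/\Qp}(\alpha\log u)$, where $\log p=0$. Since $\Tr_{F'/F''}(\alpha)=0$, we have
\[
\ell(u)=p^{-1}\Tr_{F'/\Qp}\big(\alpha\log(u^p/\Nm_{F'/F''}u)\big).
\]
Lemma \ref{tate}(ii) gives $|u^p/\Nm_{F'/F''}u-1|\leq p^{-1/p}$ for large $k$, so the last logarithm is bounded. Also $\alpha$ has norm $O(p^k)$, and the trace has norm $O(p^{-k})$. Hence $\ell$ is bounded independently of $k$.

By class field theory, $\ell$ is a $\mathrm{Gal}(F'/K)$-invariant element of $H^1(F',E(\psi))$. We have $s(\ell)=\alpha$, because the weights of a character are the components of its derivative. The obstruction to extending an invariant integral class to $G_K$ lies in $H^2(\mathrm{Gal}(F'/K),\OO_E(\psi))$. This group is killed by every $\psi(g)-1$, hence by $p$. So there is an integral class $x_\sigma$ with $s(x_\sigma)=p^e\alpha$, where $e$ does not depend on $k$. We construct $y_\sigma$ from $\psi^{-1}$ in the same way. The estimate follows from $\mathfrak g(\phi)\mathfrak g(\phi^{-1})=p^k$.
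\end{proof}

\subsection{Values at torsion points}
We give the open unit polydisc the group law of $\widehat{\mathbb G}_m^d$.

\begin{lem}\label{torsion}
Let $(f_k)$ be analytic functions on $d$-dimensional polydiscs whose radii tend to $1$. Assume that $\|f_k\|$ is bounded above and that $|f_k(0)|$ is bounded away from $0$. Let $r<1$. Then there are a torsion point $\eta$ and $c>0$ such that $|f_k|\geq c$ on $\eta\,\D(r)$ for infinitely many $k$.
\end{lem}

\begin{proof}
We first show that a bounded analytic function $f$ on the open polydisc, over any complete algebraically closed extension of $\Qp$, satisfies
\begin{equation}\label{sup}
\sup\nolimits_{\eta\text{ torsion}}|f(\eta)|=\|f\|.
\end{equation}
We can specialize one variable at a time, each time using a coefficient in the other variables of almost maximal norm. So we may assume that $d=1$ and $f\neq0$.

Let $s_j$ be the radius of the points of order $p^j$, and let $N_j$ be the number of zeros of $f$ in $\D(s_j)$. Since $f$ is bounded, $\sum_jN_j/p^j$ converges. Hence $jN_j/p^j\to0$ along a subsequence. For each zero $z\in\D(s_j)$ choose a nearest $p^j$-torsion point $\eta_z$. Then $|\eta-z|\geq|\eta-\eta_z|$ for each $p^j$-torsion point $\eta$, and $\prod_{\eta\neq\eta_z}|\eta-\eta_z|=p^{-j}$. Take the product over the points $\eta$ which are not of the form $\eta_z$; there are at least $p^j-N_j$ of them. We find one with
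\[
|f(\eta)|\geq p^{-jN_j/(p^j-N_j)}\,\|f\|_{\D(s_j)}.
\]
This proves \eqref{sup}.

Now let $f$ be the coefficientwise limit of the $f_k$ in a metric ultrapower of $\Cp$, for a non-principal ultrafilter. It is bounded and non-zero. Choose a torsion point $\eta$ with $|f(\eta)|>r^{1/2}\|f\|$, and a radius $r^{1/2}\leq r'<1$ with $\eta\in\D(r')$. On $\eta\,\D(r)$ we have $|f_k-f_k(\eta)|\leq r^{1/2}\|f_k\|_{\D(r')}$. Along the ultrafilter, the right hand side has limit at most $r^{1/2}\|f\|$, while $|f_k(\eta)|$ has limit $|f(\eta)|$. The Lemma follows.
\end{proof}

\section{Representations of dimension 2}\label{s6}

We keep the notation $\bar r$, $\Y$, $\Y_b$ of section \ref{s3}, and we write $\wt(\mu)^2$ for the tuple $(\wt_\sigma(\mu)^2)_\sigma$. Thus $\B^0_\mu\subset\Y_b$ if and only if $\wt(\mu)^2=b$.

\subsection{Construction of connecting families}

\begin{prop}\label{link}
Let $b\in\Qpbar^\Sigma$ and $r<1$. Let $(\phi_k)$ be cyclotomic characters of level $k$, for $k$ in an infinite set. Then there is a torsion point $\eta\in\W_1$ such that, for infinitely many $k$, any two points $\mu\in\phi_k\eta\,\D(r)$ with $\wt(\mu)^2=b$ are linked.
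\end{prop}

\begin{proof}
Put $m=k+\log_pa$, so that $|\phi_k(g)-1|\leq r_m$ for all $g$. All constants below are independent of $k$. Let $x_\sigma,y_\sigma$ be cocycles representing the classes of Lemma \ref{large} for $\psi=\tilde\chi_1\tilde\chi_2^{-1}\phi_k^2$.

\emph{Step 1: a point and $d$ directions.} There is an upper triangular lift of $\bar r$ over $\OO_E$ with diagonal $(\tilde\chi_1\phi_k,\tilde\chi_2\phi_k^{-1})$ whose coordinates lie in $\D(r_m)$. Adding to its extension cocycle a suitable sum of some of the $px_\sigma$, we obtain a lift $\rho_k$ whose extension class $\xi$ satisfies
\[
|s_\sigma(\xi)s_\sigma(y_\sigma)|\geq c\,p^m\quad\text{for all }\sigma.
\]
The coordinates have changed by multiples of $p$. So they are $(w(\phi_k),x'_k,0)$ with $|x_k'|\leq r_m$.

By \eqref{H}, the upper triangular part of $\ad^0\rho_k$ has no $H^2$. Hence $y_\tau$ is the lower left entry of an integral cocycle with values in $\ad^0\rho_k$. This cocycle is a tangent vector $Y_\tau$ to $\Y$ at $\rho_k$ with integral coordinates. For $w\in\D(r_m)$ and $v=(v_\tau)_{\tau\in\Sigma}$ with $|v|\leq|p|$, put
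\[
z(w,v)\coloneqq(w,x_k',0)+\sum_\tau v_\tau Y_\tau\in\Y .
\]
We expand the function $\Psi(w,v)=(-\theta_{\sigma,2}(z(w,v)))_\sigma$ as
\[
\Psi(w,v)=\wt(w)^2+J_k(w)v+H_k(w,v),
\]
where $J_k$ is a $d\times d$ matrix and $H_k$ has order at least $2$ in $v$. Proposition \ref{growth}, with $i=2$ and $\epsilon=|p|$, gives $\|J_k\|,\|H_k\|\leq c\,p^m$.

\emph{Step 2: the matrix $J_k$.} The $\sigma$-Sen operator of $\rho_k$ is $\left(\begin{smallmatrix}0&s_\sigma(\xi)\\0&0\end{smallmatrix}\right)$. By \S\ref{sen}, applied to the quotient $\ad\rho_k\to E(\psi^{-1})$, the lower left entry of its derivative along $Y_\tau$ is $s_\sigma(y_\tau)$. So the derivative of $-\theta_{\sigma,2}=-\det\Theta$ along $Y_\tau$ is $s_\sigma(\xi)s_\sigma(y_\tau)$. It follows that $J_k(\phi_k)$ is diagonal and $|\det J_k(\phi_k)|\geq c\,p^{dm}$.

Lemma \ref{torsion} therefore applies to $f_k(w)=p^{dm}\det J_k(\phi_kw)$. We obtain a torsion point $\eta$ such that, for infinitely many $k$, the matrix $J_k$ is invertible on $\Delta_k\coloneqq\phi_k\eta\,\D(r)$, with $\|J_k^{-1}\|\leq c\,p^{-m}$ there.

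\emph{Step 3: solving for $v$.} The function $\wt$ is bounded on $\Delta_k$ independently of $k$. Hence, for a suitable $c'$ and large $k$, the map
\[
v\longmapsto J_k^{-1}\big(b-\wt^2-H_k(\,\cdot\,,v)\big)
\]
is a contraction of the ball of radius $c'p^{-m}$ in $\OO(\Delta_k)^d$. Its fixed point $v(w)$ satisfies $\Psi(w,v(w))=b$. So $w\mapsto z(w,v(w))$ maps the polydisc $\Delta_k$ into one irreducible component $Z$ of $\Y_b$.

Let $\mu\in\Delta_k$ with $\wt(\mu)^2=b$. Then $v(\mu)=0$, by uniqueness of the fixed point at $\mu$. So $Z$ contains the point $z(\mu,0)$ of $\B^0_\mu$. This is a smooth point of $\Y_b$, because $J_k(\mu)$ is invertible. Hence $Z$ is the only component through it, and $Z$ contains $\B^0_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} and \eqref{samelambda}, it suffices to find equivalent points of $\W_\lambda$ and $\W_{\lambda'}$ when $\lambda'$ is obtained from $\lambda$ by exchanging the $\sigma$-weights in positions $i$ and $i+1$. Take an algebraic $\kappa\in\W_\lambda$ and write $(\kappa_i,\kappa_{i+1})=(\nu\mu,\nu\mu^{-1})$. Choose $\mu'$ with $\wt_\sigma\mu'=-\wt_\sigma\mu$ and with the same weights as $\mu$ at the other embeddings. By Proposition \ref{link}, there is a torsion point $\eta$ such that $\eta\mu$ and $\eta\mu'$ are linked. Replacing $\mu$ by $\eta\mu$ and by $\eta\mu'$ in $\kappa$, we obtain points of $\W_\lambda$ and of $\W_{\lambda'}$. They are equivalent by Proposition \ref{levi}.
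\end{proof}

\begin{cor}\label{far}
Let $K=\Qp$ and let $\mu,\mu'\in\W_1$ be algebraic with $\wt(\mu)^2=\wt(\mu')^2$. Then $\phi\mu$ and $\phi\mu'$ are linked for all but finitely many torsion points $\phi\in\W_1$.
\end{cor}

\begin{proof}
Put $b=\wt(\mu)^2$, choose $r$ with $\mu,\mu'\in\D(r)$, and enlarge $L$ so that $b\in L$. Every non-trivial torsion point comes from a cyclotomic character. If the claim fails for an infinite sequence $(\phi_k)$, let $\eta$ be given by Proposition \ref{link}. For large $k$, the point $\phi_k\eta$ is conjugate to $\phi_k$ under $\mathrm{Gal}(\Qpbar/L)$. This group permutes the components of $\Y_b$. So the conclusion of Proposition \ref{link} also holds for the discs $\phi_k\D(r)$, which is a contradiction.
\end{proof}

\subsection{The components are not algebraic}\label{nonalg}
In this subsection $K=\Qp$, $p\geq5$ and $\bar\chi_1\neq\bar\chi_2$. By \eqref{H}, the ratio $\bar\chi_1/\bar\chi_2$ is also different from $\bar\chi^{\pm1}$. Let $(\Rps,\m)$ be the deformation ring of the pseudo-character $\bar\chi_1+\bar\chi_2$ with determinant $\tilde\chi_1\tilde\chi_2$. Let $G=GL_2(\Qp)$ and let $G_1$ be the first congruence subgroup of $GL_2(\Z_p)$. We use the following known results.

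\begin{thm}\label{llc}
There is a compact $\Rps$-module $N$, with a commuting continuous action of $G$ which has a central character, such that:
\begin{enumerate}
\item[(i)] $N$ is flat over $\Rps$, and $N/\m N$ has infinite dimension over $k_L$;
\item[(ii)] $N/zN$ is finitely generated over $\OO[[G_1]]$ for some $z\in\m$;
\item[(iii)] let $A$ be a reduced $\OO$-flat quotient of $\Rps$ on whose generic fibre the Sen polynomial is constant, and assume that $N\otimes A$ is finitely generated over $\OO[[G_1]]$. Then the locally analytic vectors of the Banach representation dual to $N\otimes A$ have an infinitesimal character.
\end{enumerate}
\end{thm}

Here $N$ is the module which realizes Colmez's correspondence \cite{Col10} in the universal family. Part (i) is proved in \cite{Pas13} and part (ii) in \cite[Theorem 5.2, \S6]{Pas15}. By \cite{CEGGPS}, the patched module is obtained from $N$ by extension of scalars. By \cite[\S\S8--9]{DPS1}, the centre of $U(\mathfrak{gl}_2)$ therefore acts on the $\Rps$-analytic vectors of the dual of $N$ through polynomials in the coefficients of the Sen polynomial. In an admissible subrepresentation stable under $\Rps$, all locally analytic vectors are $\Rps$-analytic \cite[\S3.1]{BHS}. This gives (iii).

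\begin{thm}[\cite{DPS2}]\label{gk}
Let $\Pi$ be an admissible unitary Banach representation of $GL_2(\Qp)$ with a central character. If its locally analytic vectors have an infinitesimal character, then the reduction modulo $\varpi$ of a lattice in $\Pi$ has Gelfand--Kirillov dimension at most $1$.
\end{thm}

\begin{cor}\label{nodivisor}
There is no local $\OO$-flat Cohen--Macaulay ring $B$ of dimension $3$, finite over $\Rps$, such that the Sen polynomial is constant on the closed points of $B[1/p]$.
\end{cor}

\begin{proof}
Let $J\subset\Rps$ be the annihilator of the coinvariants $(N/\varpi)_{G_1}$. By Theorem \ref{llc}(ii), this module is finite over $k_L[[z]]$, so $\dim\Rps/J\leq1$. Suppose that $B$ exists. Choose a non-unit $g\in B$ outside the minimal primes of $\varpi B$ and outside the non-maximal minimal primes of $JB$. Then $B/g$ is $\OO$-flat of pure dimension $2$, and $B/(g,J)$ is Artinian. Let $A$ be the image of $\Rps$ in the quotient of $B/g$ by a minimal prime. It is an $\OO$-flat domain of dimension $2$, and $A/J$ is Artinian. By Nakayama's lemma, $N\otimes A$ is finitely generated over $\OO[[G_1]]$. By Theorems \ref{llc}(iii) and \ref{gk}, the module $N\otimes A/\varpi$ has dimension at most $1$ over $k_L[[G_1]]$.

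Let $\mathfrak q$ be a minimal prime of $\varpi A$, let $M=N\otimes A/\mathfrak q$, and let $h\neq0$ be a non-unit of $A/\mathfrak q$. By flatness, $h$ is injective on $M$. Since $\dim M\leq1$, additivity of multiplicities shows that $M/hM$ has dimension $0$, that is, finite dimension over $k_L$. But it surjects onto $N/\m N$, which is a contradiction.
\end{proof}

\begin{prop}\label{unbounded}
Every algebraic $\mu\in\W_1$ is linked to infinitely many points of $\W_1$.
\end{prop}

\begin{proof}
Let $b=\wt(\mu)^2$, and let $Z$ be the union of the components of $\Y_b$ which contain $\B^0_\mu$. Suppose that $Z$ contains only finitely many $\B^0_{\mu'}$. The deformation ring of $\Y$ is $R^0=\OO[[w,x]]$, of dimension $7$, with a single variable $w$.

By Proposition \ref{finite}, the hypersurface $Z\cap\{|w|\leq r_m,|x|\leq\epsilon\}$ is defined by a reduced monic polynomial $f_{m,\epsilon}(w,x)$ in $w$, which divides $\theta_2+b$. For $x''=0$ its roots lie in a finite set, so $f_{m,\epsilon}(w,x',0)$ does not depend on $x'$. Hence each of these roots $\mu'$ satisfies $\B^0_{\mu'}\subset Z$. Its multiplicity is at most $2$, because this is true for the zeros of $\wt^2-b$. The degree of $f_{m,\epsilon}$ is therefore bounded. As $m$ and $\epsilon$ grow, these polynomials stabilize and glue to a distinguished polynomial $f\in\OO_{\Cp}[[x]][w]$ which defines $Z$. Enlarge $L$ so that $\mu$ is rational. Then $Z$ is stable under $\mathrm{Gal}(\Qpbar/L)$, so $f\in R^0$.

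The fibre $R^0/\m R^0$ has dimension at most $3$. Indeed a representation with pseudo-character $\bar\chi_1+\bar\chi_2$ is given by a stable line and a cocycle, and the cocycles of $(\bar\chi_1/\bar\chi_2)^{\pm1}$ form a space of dimension $2$. By prime avoidance, we can choose $g_1,g_2,g_3$ such that $\varpi,f,g_1,g_2,g_3$ is a regular sequence in $R^0$ and $R^0/(\m,g_1,g_2,g_3)$ is Artinian. Then $B=R^0/(f,g_1,g_2,g_3)$ contradicts Corollary \ref{nodivisor}.
\end{proof}

\section{Representations of higher dimension}\label{s7}

In this section we prove Theorem \ref{C}, and we assume its hypotheses. The set $\W(P)\subset\W_1^n$ consists of the tuples whose weights are the roots of $P$ in some order. It is stable under the group $T$ of torsion points of $\W_1^n$. We say that $\kappa,\kappa'\in\W(P)$ differ by an \emph{$i$-move} if they agree outside the positions $i,i+1$ and $\kappa_i\kappa_{i+1}=\kappa_i'\kappa_{i+1}'$. We call $i$ \emph{good} if $\kappa\sim\kappa'$ for all such pairs.

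Corollary \ref{far} and Proposition \ref{levi} give the following statement.
\begin{equation}\label{star}
\parbox{0.85\textwidth}{If $\kappa$ and $\kappa'$ differ by an $i$-move, then $\kappa t\sim\kappa't$ for every $t\in T$ such that $t_i/t_{i+1}$ has sufficiently large order.}
\end{equation}
Let $T_0\subset T$ be the subgroup of those $t$ such that $\kappa t\sim\kappa$ for \emph{all} $\kappa\in\W(P)$.

\begin{lem}\label{good}
If $t_i/t_{i+1}$ has unbounded order on $T_0$ for some $i$, then every index is good.
\end{lem}

\begin{proof}
If $\kappa$ and $\kappa'$ differ by an $i$-move, then \eqref{star} gives $\kappa\sim\kappa t\sim\kappa't\sim\kappa'$ for a suitable $t\in T_0$. So $i$ is good. In particular $T_0$ contains all torsion elements $(1,\dots,s,s^{-1},\dots,1)$ supported in positions $i,i+1$. So the hypothesis also holds for the neighbours of $i$, and we conclude by induction.
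\end{proof}

Since $\bar\rho^{\mathrm{ss}}$ is not scalar, there is $j$ with $\bar\chi_j\neq\bar\chi_{j+1}$. Since $n\geq3$, we have $j\geq2$ or $j+2\leq n$. We treat the first case; the second is symmetric. We display only the positions $j-1,j,j+1$, the other entries of the elements of $T$ below being $1$.

\begin{prop}\label{commute}
For every torsion point $s\in\W_1$, the element $t=(s^{-2},s,s)$ lies in $T_0$.
\end{prop}

\begin{proof}
Let $\kappa=(\kappa_{j-1},\nu\mu,\nu\mu^{-1})\in\W(P)$. The tuple $\kappa t$ has the same $\mu$, with $\nu s$ in place of $\nu$. Apply Proposition \ref{unbounded} to the block $(j,j+1)$ of $\bar\rho$. A point linked to $\mu$ has weight $\pm\wt(\mu)$. So there is $\mu'\in\{\mu,\mu^{-1}\}$ such that $\mu$ is linked to $\phi\mu'$ for torsion points $\phi$ of arbitrarily large order. Put
\[
\kappa'=(\kappa_{j-1},\nu\mu',\nu\mu'^{-1}),\qquad u=(1,\phi,\phi^{-1}).
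\]
Proposition \ref{levi}, applied to $\kappa$ and to $\kappa t$, gives
\[
\kappa\sim\kappa'u\qquad\text{and}\qquad\kappa t\sim\kappa'tu .
\]
Now let $\kappa''=\kappa'\cdot(s^{-2},s^2,1)$. Then $\kappa'$ and $\kappa''$ differ by a $(j-1)$-move, while $\kappa''$ and $\kappa't$ differ by a $j$-move. These three tuples do not depend on $\phi$. Moreover $u_{j-1}/u_j=\phi^{-1}$ and $u_j/u_{j+1}=\phi^2$. For $\phi$ of large order, \eqref{star} thus gives $\kappa'u\sim\kappa''u\sim\kappa'tu$. Hence $\kappa\sim\kappa t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $t$ as in Proposition \ref{commute} we have $t_{j-1}/t_j=s^{-3}$, which has unbounded order. By Lemma \ref{good}, every index is good.

Let $\kappa,\kappa'\in\W(P)$ satisfy $\prod_i\kappa_i=\prod_i\kappa_i'$. Exchanging two adjacent entries is a move, so we may assume that $\wt(\kappa_i)=\wt(\kappa_i')$ for all $i$. Then $\kappa'/\kappa$ is an element of $T$ with product $1$. So $\kappa'$ is obtained from $\kappa$ by a sequence of moves, and $\kappa\sim\kappa'$.

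On $\X_P$ the character $\det\rho|_{\Z_p^\times}$ lifts $\det\bar\rho|_{\Z_p^\times}$, and its weight is the sum of the roots of $P$. Such characters form a discrete set, so $\det\rho|_{\Z_p^\times}$ is constant on each irreducible component. On $Z(\kappa)$ its restriction to $1+p\Z_p$ is $\prod_i\kappa_i$, and every character of $1+p\Z_p$ of the right weight is such a product. By the proof of Theorem \ref{A}, every component is some $Z(\kappa)$. We have just shown that $Z(\kappa)$ depends only on $\prod_i\kappa_i$, and this finishes the proof.
\end{proof}

\end{document}
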